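\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}

\title{A short proof of the uniqueness for vortex equations on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Q.~Li's theorem that the vortex equation on the complex plane has exactly one solution when its holomorphic coefficient is a nonzero polynomial. Existence and uniqueness both follow from one interior estimate, obtained from an explicit barrier. We also recover the failure of uniqueness for non-polynomial entire functions with finitely many zeros.
\end{abstract}
\maketitle

\section{Introduction}
Fix an integer $k\geq 2$ and an entire function $\phi\not\equiv 0$. This note concerns the real-valued solutions of the vortex equation
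\begin{equation}\label{main}
\triangle w=e^{w}-|\phi|^2e^{-(k-1)w},
\end{equation}
where $\triangle=\partial_x^2+\partial_y^2$. For $k=2$ it governs harmonic maps into the hyperbolic plane \cite{Wan,AuWan}, and for $k=3$ it governs hyperbolic affine spheres \cite{Wang,DumasWolf}. In geometric terms, it asks that the metric $e^w|dz|^2$ have curvature $\frac12(|\phi|^2e^{-kw}-1)$.

Our purpose is a simple proof of the following theorem.

\begin{thm}[Li {\cite[Theorem 1.1]{Li}}]\label{first}
If $\phi$ is a nonzero polynomial, then Equation \eqref{main} has exactly one $C^\infty$ solution on $\C$.
\end{thm}

No condition at infinity is imposed. Dumas and Wolf \cite{DumasWolf} had proved existence, and uniqueness among complete solutions of nonpositive curvature. Li removes these conditions in three stages: every solution is complete, complete solutions have nonpositive curvature, and two such solutions agree. Each stage uses the Cheng--Yau maximum principle, and the last also uses the Omori--Yau principle. Her existence proof glues sub- and supersolutions out of complete solutions on hyperbolic domains. The later generalizations of Nie \cite{Nie} and Li--Mochizuki \cite{LM1}, and Miyatake's work on complete solutions \cite{Miyatake}, likewise use maximum principles on complete surfaces.

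The proof given here works on Euclidean discs. It uses no completeness, no curvature bound and no global sub- or supersolution. The point is that both terms on the right of \eqref{main} are exponential in $w$. As a result, the absolute difference between any solution and $\frac2k\log|\phi|$ satisfies an inequality $\triangle u\geq cu^2$ where $|\phi|$ is bounded below. It follows that any two solutions on the disc of radius $2R$ differ by $O(R^{-2})$ on the disc of radius $R$. This is uniqueness. It also gives existence, because solutions on larger and larger discs must form a Cauchy sequence.

The ingredients are classical. Interior bounds for $\triangle u\geq cu^2$ are due to Keller \cite{Keller} and Osserman \cite{Osserman57}, and our barrier is the standard one. Deducing existence and uniqueness on the whole space from a local estimate is the method of Brezis \cite{Brezis}, who treated $-\triangle u+|u|^{p-1}u=f$. For solutions of nonpositive curvature, much sharper bounds on $w-\frac2k\log|\phi|$ are known; see \cite{Minsky,Han,DumasWolf,Nie}. Closest in outline is the work of Li--Mochizuki \cite{LM2} on Toda equations, where solutions are compared with a canonical one by variants of Simpson's main estimate for harmonic bundles, and then with each other by subharmonicity. Our contribution is the observation that for \eqref{main} a crude two-sided bound takes only a few lines and suffices for the whole theorem.

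The same tools prove the second main theorem of \cite{Li}.

\begin{thm}[Li {\cite[Theorem 1.4]{Li}}]\label{second}
If $\phi$ has finitely many zeros and is not a polynomial, then Equation \eqref{main} has $C^\infty$ solutions $w_1>w_2$ on $\C$ such that $e^{w_1}|dz|^2$ is complete and $e^{w_2}|dz|^2$ is not.
\end{thm}

Li also shows that the complete solution is unique for every entire $\phi\not\equiv0$. We neither use nor reprove that proposition.

\subsection{Geometric applications}
The interior estimate also gives the completeness and the curvature sign needed in the applications. In particular, we recover Li's negative answer to the question of Dumas and Wolf, whether a polynomial Pick differential allows a Blaschke metric with positive curvature somewhere. See Section \ref{geometry}.

\section{Main tools}
Write $B_r(a)$ for the open disc of radius $r$ about $a$, and $B_r=B_r(0)$. Put
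\[
F(z,t)=e^t-|\phi(z)|^2e^{-(k-1)t},\qquad \psi=\tfrac2k\log|\phi|.
\]
The function $F$ is strictly increasing in $t$. Away from the zeros of $\phi$ we have $\triangle\psi=0=F(z,\psi)$, so $\psi$ solves \eqref{main} there.

Besides standard facts about the linear Poisson equation, the proof of Theorem \ref{first} uses two textbook results \cite{GT}.
\begin{itemize}
\item \emph{Regularity.} If $f$ is smooth, a continuous distributional solution of $\triangle w=f(z,w)$ is smooth. Hence locally uniform limits of solutions of \eqref{main} are smooth solutions.
\item \emph{Schaefer's fixed point theorem} \cite[Theorem 11.3]{GT}. A continuous compact self-map $T$ of a Banach space has a fixed point if the solutions of $w=sTw$, $0<s\leq1$, form a bounded set.
\end{itemize}

\subsection*{Comparison principle}
\begin{lem}\label{comparison}
Let $\Omega$ be a bounded open set, and let $u,v\in C^2(\Omega)\cap C(\overline\Omega)$ satisfy $\triangle u\geq F(z,u)$ and $\triangle v\leq F(z,v)$. If $c\geq0$ and $u-v\leq c$ on $\partial\Omega$, then $u-v\leq c$ on $\Omega$.
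\end{lem}
\begin{proof}
Otherwise $u-v$ has a positive interior maximum, and at that point $0\geq\triangle(u-v)\geq F(z,u)-F(z,v)>0$.
\end{proof}

We may take $u=\psi$ even if $\Omega$ contains zeros of $\phi$, since $\psi-v$ tends to $-\infty$ at those points.

\subsection*{Dirichlet problem}
The next lemma is standard. We prove it for completeness.

\begin{lem}\label{dirichlet}
For every $R>0$ and $g\in C(\partial B_R)$, Equation \eqref{main} has a solution $w\in C^\infty(B_R)\cap C(\overline{B}_R)$ with boundary values $g$.
\end{lem}
\begin{proof}
For $v\in C(\overline B_R)$, let $Tv$ be the solution $u$ of the linear problem $\triangle u=F(z,v)$, $u|_{\partial B_R}=g$. The Green operator of the disc is compact on $C(\overline B_R)$, so $T$ is continuous and compact.

Suppose $w=sTw$ with $0<s\leq 1$. Then $\triangle w=sF(z,w)$, with boundary values $sg$. At an interior maximum of $w$ we have $F(z,w)\leq0$, that is, $e^{kw}\leq|\phi|^2$. So $w\leq M$ for a constant $M$ depending only on $R$, $g$ and $\phi$. Then $w-\frac14e^M|z|^2$ is superharmonic, which gives $w\geq-\max|g|-\frac14e^MR^2$. By Schaefer's theorem, $T$ has a fixed point.
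\end{proof}

\subsection*{Interior estimate}
\begin{lem}\label{interior}
Let $w$ solve Equation \eqref{main} near $\overline B_r(a)$, and suppose that $|\phi|^{2/k}\geq\delta>0$ on $\overline B_r(a)$. Then
\[
|w(a)-\psi(a)|\leq\frac{48}{\delta r^2}.
\]
\end{lem}
\begin{proof}
The function $\eta=w-\psi$ satisfies $\triangle\eta=|\phi|^{2/k}\big(e^{\eta}-e^{-(k-1)\eta}\big)$. The last factor is at least $e^{|\eta|}-1$ where $\eta>0$, and at most $1-e^{|\eta|}$ where $\eta<0$. Hence
\[
\triangle|\eta|\geq\delta\big(e^{|\eta|}-1\big)\geq\frac\delta2\,\eta^2\qquad\text{wherever }\eta\neq0.
\]
With $\rho=|z-a|$, consider the barrier
\[
b=\frac{48r^2}{\delta\,(r^2-\rho^2)^2},\qquad\text{for which}\qquad
\triangle b=\frac{48r^2\,(8r^2+16\rho^2)}{\delta\,(r^2-\rho^2)^4}\leq\frac\delta2\,b^2 .
\]
The difference $|\eta|-b$ tends to $-\infty$ at $\partial B_r(a)$. If it were positive somewhere, it would have a positive interior maximum. At that point $\eta\neq0$, and
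\[
0\geq\triangle(|\eta|-b)\geq\frac\delta2\,(\eta^2-b^2)>0,
\]
which is absurd. So $|\eta(a)|\leq b(a)=48/(\delta r^2)$.
\end{proof}

\section{Existence and uniqueness for polynomials}
\begin{proof}[Proof of Theorem \ref{first}]
Since $\phi$ is a nonzero polynomial, there are $\delta,R_0>0$ with $|\phi|^{2/k}\geq\delta$ for $|z|\geq R_0$. Let $R\geq2R_0$, and let $w$ be any solution on $B_{2R}$. Lemma \ref{interior}, applied to the discs of radius $R/2$ centered on $\partial B_R$, gives
\begin{equation}\label{asymptotic}
|w-\psi|\leq\frac{192}{\delta R^2}\qquad\text{on }\partial B_R.
\end{equation}
By Lemma \ref{comparison}, any two solutions $w,\tilde w$ on $B_{2R}$ therefore satisfy
\begin{equation}\label{key}
|w-\tilde w|\leq\frac{384}{\delta R^2}\qquad\text{on }B_R.
\end{equation}

\emph{Existence.} By Lemma \ref{dirichlet}, there is a solution $u_n$ on $B_n$ with zero boundary values. Estimate \eqref{key} applies to $u_m$ and $u_n$ whenever $m,n\geq2R$. So $(u_n)$ is uniformly Cauchy on every compact set, and its limit is a smooth solution on $\C$.

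\emph{Uniqueness.} For two solutions on $\C$, let $R\to\infty$ in \eqref{key}.
\end{proof}

This finishes the proof of Theorem \ref{first}. The properties of the solution, which in \cite{Li} are steps of the proof, now come as consequences.

\begin{prop}\label{properties}
Let $w$ be the solution in Theorem \ref{first}. Then $e^w|dz|^2$ is complete and $|\phi|^2e^{-kw}\leq1$.
\end{prop}
\begin{proof}
By \eqref{asymptotic}, $w-\psi\to0$ at infinity. So $w$ is bounded below, and the metric is complete. Lemma \ref{comparison} with $u=\psi$ gives $\psi-w\leq192/(\delta R^2)$ on $B_R$. Letting $R\to\infty$, we get $\psi\leq w$.
\end{proof}

\section{Discussion of the non-polynomial case}
For a general $\phi$, compactness takes the place of the Cauchy estimate.

\begin{lem}\label{compact}
Let $\phi\not\equiv0$ be entire, and for each large $n$ let $u_n$ solve Equation \eqref{main} on $B_n$. Then a subsequence converges locally uniformly to a solution on $\C$.
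\end{lem}
\begin{proof}
There are arbitrarily large $R$ such that $\phi$ has no zero on $\partial B_R$. For such $R$, Lemma \ref{interior} on small discs bounds $u_n$ on $\partial B_R$, uniformly for large $n$. Comparing with one fixed $u_m$ by Lemma \ref{comparison}, we bound $u_n$, and hence $\triangle u_n$, uniformly on $B_R$. Interior gradient estimates for the Poisson equation, the Arzel\`a--Ascoli theorem and a diagonal argument give the subsequence.
\end{proof}

We obtain $w_1$ and $w_2$ from two choices of boundary values. Step 2 below is a version of \cite[Lemma 9.6]{Osserman86}, on which \cite{Li} also relies; we prove it by Cauchy's estimate. Step 3 uses the hyperbolic metric of an exterior domain as a lower barrier, in the spirit of \cite{AuWan,Li}.

\begin{proof}[Proof of Theorem \ref{second}]
Fix $R\geq e$ such that $B_R$ contains the zeros of $\phi$, and let $A=\{|z|>R\}$.

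\emph{Step 1: construction of $w_2$.} For $n>R$, let $v_n$ be the solution on $B_n$ with boundary values $\psi$. Then $v_n\geq\psi$ by Lemma \ref{comparison}. Pass to a subsequence converging to a solution $w_2$ on $\C$. Along it, $v_n-\psi\leq C$ on $\partial B_R$ for some $C\geq0$. By Lemma \ref{comparison}, the same bound holds on $A\cap B_n$. Thus
\[
w_2\geq\psi\ \text{ on }\C,\qquad w_2\leq\psi+C\ \text{ on }A.
\]

\emph{Step 2: the metric $\sigma=e^{w_2}|dz|^2$ is incomplete.} Suppose it is complete. For $|a|$ large, the closed $\sigma$-ball of radius $e^{C/2}$ about $a$ is then a compact subset of $A$. On $A$ we have $\sigma\leq e^C\sigma_0$, where $\sigma_0=|\phi|^{2/k}|dz|^2$. So no $\sigma_0$-geodesic from $a$ leaves this ball before reaching length $1$, and the exponential map of $\sigma_0$ at $a$ is defined on the unit disc. Since $\sigma_0$ is flat, this map is an orientation-preserving local isometry. It therefore gives a holomorphic map $f:B_1\to A$ with
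\[
f(0)=a,\qquad |f'(0)|=|\phi(a)|^{-1/k}.
\]
As $|R/f|<1$, Cauchy's estimate gives $R|f'(0)|\leq|a|^2$. Thus $|\phi(a)|\geq R^k|a|^{-2k}$ for all large $|a|$. So $1/(z^{2k}\phi)$ is bounded near infinity, and $\phi$ has at most a pole there. This contradicts the assumption that $\phi$ is not a polynomial.

\emph{Step 3: construction of $w_1$.} For $n>R$, let $u_n$ be the solution on $B_n$ with boundary values $\max\{w_2,0\}$. Then $u_n\geq w_2$, and a subsequence converges to a solution $w_1\geq w_2$ on $\C$. On $\overline A$, the function
\[
h=\log\frac{2}{|z|^2\log^2|z|}
\]
is negative and satisfies $\triangle h=e^h\geq F(z,h)$. Put $C'=\max_{\partial B_R}|w_2|$. Then $h-u_n\leq C'$ on both boundary circles of $A\cap B_n$, and so on the whole annulus. Hence $w_1\geq h-C'$ on $A$. Since $\int_R^\infty\frac{dr}{r\log r}=\infty$, the metric $e^{w_1}|dz|^2$ is complete.

Finally, $\eta=w_1-w_2\geq0$ satisfies a linear equation $\triangle\eta=c(z)\eta$ with $c$ continuous and positive. By Steps 2 and 3, $\eta\not\equiv0$. The strong maximum principle gives $\eta>0$.
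\end{proof}

\begin{rem}
Li \cite[Remark 1.5]{Li} asks about functions with infinitely many zeros, such as $\phi=\sin\pi z$. For this function the solution is unique; when $k=2,3$, this is a case of the classification in \cite{LM2}. Indeed, a solution exists by Lemmas \ref{dirichlet} and \ref{compact}. Moreover, $|\phi|$ has a uniform positive lower bound within distance $\frac14$ of the squares $\max\{|x|,|y|\}=m+\frac12$, $m=1,2,\dots$. By Lemmas \ref{interior} and \ref{comparison}, the difference $\eta$ of two solutions is bounded on $\C$. Then $\max\{\eta,0\}$ is bounded and subharmonic, hence constant. The constant is $0$, because $\triangle\eta>0$ where $\eta>0$. By symmetry, $\eta\equiv0$.
\end{rem}

\section{Harmonic maps and affine spheres}\label{geometry}
We use the normalizations of \cite[Sections 5 and 6]{Li}.

Let $u:\C\to\mathbb H^2$ be harmonic, with $\partial u$ nowhere zero and Hopf differential $q\,dz^2$. Then $v=\log|\partial u|$ satisfies $\triangle v=e^{2v}-|q|^2e^{-2v}$. Thus $w=2v+\log2$ solves \eqref{main} with $k=2$ and $\phi=2q$.

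Let $f:\C\to\mathbb R^3$ be a hyperbolic affine spherical immersion, with Blaschke metric $e^v|dz|^2$ and Pick differential $U\,dz^3$. Then $\triangle v=2e^v-4|U|^2e^{-2v}$. Thus $w=v+\log2$ solves \eqref{main} with $k=3$ and $\phi=4U$, and the Blaschke metric has curvature $|\phi|^2e^{-3w}-1$.

Theorem \ref{first} and Proposition \ref{properties} now give the following.

\begin{cor}[Li \cite{Li}]
If $q$ is a nonzero polynomial, the metric $|\partial u|^2|dz|^2$ is determined by $q$ and is complete. If $U$ is a nonzero polynomial, the Blaschke metric is determined by $U$, is complete, and has nonpositive curvature.
\end{cor}

The passage from these metrics back to the maps $u$ and $f$ is as in \cite{Li}.

\end{document}
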